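\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\flo}{f_{\mathrm{lo}}}
\newcommand{\fhi}{f_{\mathrm{hi}}}
\newcommand{\llo}{\lambda_{\mathrm{lo}}}
\newcommand{\Qlo}{Q_{\mathrm{lo}}}
\newcommand{\Khi}{K_{\mathrm{hi}}}
\newcommand{\xest}{x_{\mathrm{est}}}
\newcommand{\srf}{\mathrm{SRF}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}

\title{A Short Proof of Stable Super-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cand\`es and Fernandez-Granda showed that point sources at least $2/\flo$ apart can be recovered from noisy frequencies in $[-\flo,\flo]$ by total-variation minimization. The error at a higher cut-off $\fhi$ is at most a constant times the noise level times $(\fhi/\flo)^2$. We give a short, self-contained proof of this theorem. The usual dual certificate, found by inverting a linear system, is replaced by an explicit product that moves zeros of the Fej\'er kernel onto the sources. The proof has an explicit constant and covers every $\flo\ge1$.
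\end{abstract}

\section{Introduction}

A low-pass measurement blurs each point source into a bump, and super-resolution asks how much of the lost detail can be restored. The theorem of Cand\`es and Fernandez-Granda \cite{noisy} gives a quantitative answer for well-separated sources and noisy data. Its proof has two layers. The lower one, taken from \cite{noiseless}, constructs a low-frequency polynomial that interpolates the signs of the sources and has modulus less than one elsewhere. The upper one turns this polynomial, and a second one like it, into an error bound. Li \cite{li} shortened the upper layer, but kept the lower one, which holds most of the difficulty.

This paper replaces both layers by one construction. To each source we attach a nonnegative bandlimited function that equals one at that source and vanishes at the others. These functions are given by a formula, and their sum is at most one. Every polynomial needed in the proof can then be written down directly.

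\subsection{The super-resolution problem}

Let $\T=\R/\Z$, let $\flo\geq 1$ be an integer, and put $\llo=1/\flo$. Call a trigonometric polynomial \emph{low-pass} if its degree is at most $\flo$. Let $\Qlo$ denote convolution with the Dirichlet kernel $\sum_{|k|\le\flo}e^{i2\pi kt}$. An unknown measure $x$ on $\T$ is observed through
\begin{equation}\label{eq:model}
y=\Qlo x+z,\qquad \|z\|_{L_1}\le\delta .
\end{equation}
Accuracy at an integer cut-off $\fhi\ge\flo$ is measured after smoothing with the Fej\'er kernel
\[
\Khi(t)=\sum_{|k|\le\fhi}\Bigl(1-\frac{|k|}{\fhi+1}\Bigr)e^{i2\pi kt},
\]
which is nonnegative and has integral one. The ratio $\srf=\fhi/\flo$ is the super-resolution factor.

\subsection{Models and methods}

The signal is $x=\sum_j a_j\delta_{t_j}$, with nonzero complex amplitudes $a_j$ and support $T=\{t_j\}$. Write $\Delta(T)$ for the least wrap-around distance between distinct points of $T$, with $\Delta(T)=\infty$ if $|T|\le1$. The estimate is computed by solving
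\begin{equation}\label{eq:program}
\min_{\tilde x}\ \TV{\tilde x}\quad\text{subject to}\quad\|\Qlo\tilde x-y\|_{L_1}\le\delta
\end{equation}
over all finite complex measures on $\T$.

\subsection{Main result}

The following is the main theorem of \cite{noisy}, with the constant made explicit.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:model} holds and that $\Delta(T)\ge2\llo$. Let $\xest$ be a solution of \eqref{eq:program} or, more generally, a feasible measure with $\TV{\xest}\le\TV{x}$. Then
\[
\|\Khi*(\xest-x)\|_{L_1}\le C_0\,\srf^2\,\delta,\qquad C_0=6+1200\pi^2 .
\]
\end{theorem}

What we actually prove is that, for every $g\in C^2(\T)$,
\begin{equation}\label{eq:test}
\Bigl|\int_\T g\,\dd(\xest-x)\Bigr|\le\delta\bigl(6\|g\|_\infty+300\,\llo^2\|g''\|_\infty\bigr).
\end{equation}
No result on super-resolution is used in the proof.

\subsection{Extensions}

\emph{Other kernels and norms.} Let $K\in C^2(\T)$ and $1\le r\le\infty$. Apply \eqref{eq:test} to $g(s)=\int K(t-s)\psi(t)\,\dd t$, with $\psi$ in the unit ball of the conjugate space $L_{r'}$. H\"older's inequality gives
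\[
\|K*(\xest-x)\|_{L_r}\le\delta\bigl(6\|K\|_{L_r}+300\,\llo^2\|K''\|_{L_r}\bigr).
\]

\emph{Other noise models.} The estimate enters the proof only through the two inequalities \eqref{eq:two} below. They remain true if $L_1$ is replaced by $L_2$ in \eqref{eq:model} and \eqref{eq:program}, which is the version used for Gaussian noise in \cite{noisy}.

\emph{Noiseless data.} For $\delta=0$, \eqref{eq:test} gives $\xest=x$. Thus the exact recovery theorem of \cite{noiseless} holds at separation $2\llo$ without its hypothesis $\flo\ge128$. Li \cite{li} noted in 2017 that this was not known.

\subsection{Related work}

The certificate of \cite{noiseless} is a combination of translates of the squared Fej\'er kernel and of its derivative. Its coefficients solve a block linear system, which is controlled through a Schur complement and numerical bounds on sums of the kernel and its first three derivatives. The proof in \cite{noisy} imports this certificate, solves the system again for a locally linear polynomial, and splits the circle into near and far regions at two scales. Related error estimates in \cite{azais,support,tang} also rest on the certificate of \cite{noiseless}. A refinement of the construction lowers the separation to $1.26\llo$ when $\flo\ge10^3$ \cite{convex}.

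The closest work, and the simplest argument we know of, is that of Li \cite{li}. He avoids the second scale by interpolating the values and slopes of the smoothing kernel on $T$ with a low-pass polynomial, and obtains an $L_\infty$ estimate. He takes the certificate, the invertibility of the system and the kernel bounds from \cite{noiseless,noisy}. In deducing Theorem~\ref{thm:main} from Lemma~\ref{lem:poly}, we follow \cite{noisy} for the first step and \cite{li} for the second. Our contribution is the construction behind that lemma.

The construction draws on classical ideas. Nonnegative interpolation bases go back to Fej\'er \cite{fejer16}, who also studied nodes for which the squares of the Lagrange polynomials sum to at most one \cite{fejer32}. Cardinal functions whose moduli have a bounded sum appear in P.~Beurling's theorem on $H^\infty$ interpolation \cite[Chapter VII]{garnett}. Moving the zeros of a sine function is a standard device in nonharmonic Fourier analysis \cite{young}. We have not found the product \eqref{eq:product}, or its use for sign interpolation, in the literature.

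\section{Proof of Theorem \ref{thm:main}}

An entire function $G$ has \emph{type at most} $b$ if $|G(t)|\le C_\epsilon e^{(b+\epsilon)|t|}$ on $\mathbb{C}$ for every $\epsilon>0$. We use two textbook facts about such functions \cite[Chapters 6 and 11]{boas}.
\begin{itemize}
\item \emph{Bernstein's inequality.} If $G$ has type at most $b$ and is bounded on $\R$, then $\sup_\R|G'|\le b\sup_\R|G|$.
\item \emph{The Paley--Wiener theorem.} If $G$ has type at most $2\pi$ and lies in $L_1(\R)\cap L_2(\R)$, then $\int_\R G(t)e^{-i2\pi\xi t}\,\dd t=0$ for $|\xi|>1$.
\end{itemize}

The next lemma, proved in Section~\ref{sec:poly}, supplies a weight $w$ that bounds the slack in a certificate from below and the error of low-pass interpolation from above.

\begin{lemma}\label{lem:poly}
If $\Delta(T)\ge2\llo$, there is a continuous function $w:\T\to[0,1]$, vanishing on $T$, with the following properties.
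\begin{enumerate}
\item[(a)] For any numbers $v_j$ of modulus one, there is a low-pass $q$ with $q(t_j)=v_j$ and $|q|\le1-w$.
\item[(b)] For any $g\in C^2(\T)$, there is a low-pass $P$ with $|g-P|\le Mw$, where $M=\|g\|_\infty+75\llo^2\|g''\|_\infty$.
\end{enumerate}
\end{lemma}

Put $h=\xest-x$. Since $x$ and $\xest$ are both feasible,
\begin{equation}\label{eq:two}
\TV{\xest}\le\TV{x},\qquad\|\Qlo h\|_{L_1}\le2\delta .
\end{equation}
Every low-pass $P$ therefore obeys
\begin{equation}\label{eq:lowpass}
\Bigl|\int P\,\dd h\Bigr|=\Bigl|\int P(t)\,(\Qlo h)(t)\,\dd t\Bigr|\le2\delta\|P\|_\infty .
\end{equation}
First, take $q$ from (a) with $v_j=\overline{a_j}/|a_j|$. Then
\[
\TV{x}=\int q\,\dd x\le\Bigl|\int q\,\dd\xest\Bigr|+2\delta\le\TV{\xest}-\int w\,\dd|\xest|+2\delta ,
\]
so $\int w\,\dd|\xest|\le2\delta$. Second, take $P$ from (b). We have $\|P\|_\infty\le\|g\|_\infty+M$, and $g-P$ vanishes on the support of $x$. Hence
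\[
\Bigl|\int g\,\dd h\Bigr|\le\Bigl|\int P\,\dd h\Bigr|+\int|g-P|\,\dd|\xest|\le2\delta\bigl(\|g\|_\infty+M\bigr)+2\delta M ,
\]
which is \eqref{eq:test}.

To finish, choose a measurable $\psi$ with $|\psi|\le1$ and $\psi\cdot(\Khi*h)=|\Khi*h|$, and set $g(s)=\int\Khi(t-s)\psi(t)\,\dd t$. By Fubini's theorem, $\|\Khi*h\|_{L_1}=\int g\,\dd h$. The function $g$ is a trigonometric polynomial of degree at most $\fhi$ with $\|g\|_\infty\le1$, so Bernstein's inequality gives $\|g''\|_\infty\le(2\pi\fhi)^2$. By \eqref{eq:test},
\[
\|\Khi*h\|_{L_1}\le(6+1200\pi^2\,\srf^2)\,\delta\le C_0\,\srf^2\,\delta .\tag*{$\square$}
\]

\subsection{Proof of Lemma \ref{lem:poly}}\label{sec:poly}

Call a subset of $\R$ \emph{separated} if its distinct points are at least $2$ apart. The building block is the following function, constructed in Section~\ref{sec:bump}.

\begin{lemma}\label{lem:bump}
Let $S\subset\R$ be separated and contain $0$. There is an entire function $p$ of type at most $2\pi$, nonnegative on $\R$, such that $p(0)=1$ and, for real $t$,
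\begin{align}
p(t)&\le1-\tfrac43\min\bigl(|t|,\tfrac12\bigr)^2,\label{eq:peak}\\
p(t)&\le\tfrac16\quad\text{if }|t|\ge1,\label{eq:side}\\
t^4p(t)&\le\min\bigl(1,\,5\dist(t,S)^2\bigr).\label{eq:tail}
\end{align}
\end{lemma}

We assume that $T\neq\emptyset$ and $\flo\ge2$; the two degenerate cases are treated in Appendix~\ref{sec:small}. Measure length in units of $\llo$. Functions on $\T$ become $\flo$-periodic functions on $\R$, the low-pass band becomes $[-1,1]$, and $\llo^2g''$ becomes $g''$. The support lifts to the separated set $\Lambda=\flo(T+\Z)$.

For $\tau\in\Lambda$, let $p_\tau(t)=p(t-\tau)$, where $p$ is given by Lemma~\ref{lem:bump} for $S=\Lambda-\tau$. We use the same $p$ for points $\tau$ that agree modulo $\flo$. Then $p_\tau(\tau)=1$, and $p_\tau$ vanishes on the rest of $\Lambda$ by \eqref{eq:tail}. Define
\[
w=1-\sum_{\tau\in\Lambda}p_\tau .
\]
The series converges locally uniformly by \eqref{eq:tail}. So $w$ is continuous, periodic, at most one, and zero on $\Lambda$. We claim that
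\begin{equation}\label{eq:moment}
\sum_{\tau\in\Lambda}(t-\tau)^2p_\tau(t)\le150\,w(t)\qquad(t\in\R).
\end{equation}
In particular, this gives $w\ge0$.

\medskip\noindent\emph{Proof of the claim.}
Fix $t$, and put $d=\dist(t,\Lambda)$ and $\omega=\min(d,\frac12)^2$. List $\Lambda$ in increasing order as $(\tau_m)_{m\in\Z}$, with $\tau_0$ nearest to $t$. By symmetry we may suppose that $t=\tau_0+d$. The distances $r_m=|t-\tau_m|$ satisfy $r_1\ge\max(d,2-d)$, and therefore
\[
r_m\ge2m-\min(d,1),\qquad r_{-m}\ge2m+d\qquad(m\ge1).
\]
In particular, $r_1,r_{-1},r_2,r_{-2},\dots$ are at least $1,2,3,4,\dots$ respectively.

If $d\le\frac12$, we use \eqref{eq:tail} and the fact that $(2m-d)^{-4}+(2m+d)^{-4}$ increases with $d$:
\[
\sum_{m\ne0}p_{\tau_m}(t)\le5d^2\sum_{k\ge1}\bigl(k+\tfrac12\bigr)^{-4}=5\Bigl(\frac{\pi^4}{6}-16\Bigr)\omega\le\tfrac54\,\omega .
\]
If $d>\frac12$, we use \eqref{eq:side} for $m=1$ and \eqref{eq:tail} for the other terms:
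\[
\sum_{m\ne0}p_{\tau_m}(t)\le\frac16+\sum_{k\ge2}k^{-4}=\frac{\pi^4}{90}-\frac56<\frac5{16}=\tfrac54\,\omega .
\]
In both cases $p_{\tau_0}(t)\le1-\frac43\omega$ by \eqref{eq:peak}, so $w(t)\ge\omega/12$.

On the other hand, \eqref{eq:peak} and \eqref{eq:tail} give $r_0^2\,p_{\tau_0}(t)\le\min(d^2,1)\le4\omega$. For $m\ne0$, \eqref{eq:tail} gives $r_m^2\,p_{\tau_m}(t)\le5\omega/r_m^2$. The left side of \eqref{eq:moment} is thus at most $(4+5\pi^2/6)\,\omega\le12.5\,\omega\le150\,w(t)$, as claimed.

\medskip\noindent\emph{The polynomials.}
If the coefficients $\alpha_\tau$ and $\beta_\tau$ are $\flo$-periodic in $\tau$, then
\[
H(t)=\sum_{\tau\in\Lambda}\bigl(\alpha_\tau+\beta_\tau(t-\tau)\bigr)p_\tau(t)
\]
is low-pass. Indeed, each summand has type at most $2\pi$ and is $O(|t|^{-3})$ on $\R$, so $H$ is continuous and periodic. Its Fourier coefficient at frequency $\xi\in\Z/\flo$ is
\[
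\frac1{\flo}\sum_{\tau\in\Lambda\cap[0,\flo)}\int_\R\bigl(\alpha_\tau+\beta_\tau(t-\tau)\bigr)p_\tau(t)\,e^{-i2\pi\xi t}\,\dd t ,
\]
which vanishes for $|\xi|>1$ by the Paley--Wiener theorem.

For (a), extend the $v_j$ periodically to $\Lambda$ and take $q=\sum_\tau v_\tau p_\tau$. Then $q(\tau)=v_\tau$ and $|q|\le\sum_\tau p_\tau=1-w$. For (b), take $P(t)=\sum_\tau\bigl(g(\tau)+g'(\tau)(t-\tau)\bigr)p_\tau(t)$. Then
\[
g(t)-P(t)=w(t)g(t)+\sum_{\tau\in\Lambda}\bigl(g(t)-g(\tau)-g'(\tau)(t-\tau)\bigr)p_\tau(t).
\]
Taylor's formula and \eqref{eq:moment} give $|g-P|\le(\|g\|_\infty+75\|g''\|_\infty)\,w$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:bump}}\label{sec:bump}

Let $\sigma(t)=\sin(\pi t/2)/(\pi t/2)$. The Fej\'er kernel $\sigma^2$ has a double zero at each nonzero even integer. For every $u\in S\setminus\{0\}$ we split one of these double zeros, at $n$ say, into two zeros $u$ and $u'$ with $1/u+1/u'=2/n$. This leaves the value and the slope at the origin unchanged.

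\medskip\noindent\emph{The construction.}
The numbers $n+1/n$, for $n=2,4,6,\dots$, start at $5/2$ and have gaps less than $2$. So for each $u\in S\setminus\{0\}$, positive or negative, we can choose a nonzero even integer $n_u$ with
\[
|u-n_u-1/n_u|<1 .
\]
The $n_u$ are distinct, because an open interval of length $2$ contains at most one point of $S$. We set
\begin{equation}\label{eq:product}
F_u(t)=1-\frac{(u-n_u)^2}{u^2}\,\frac{t^2}{(t-n_u)^2},\qquad
\Phi=\prod_{u\in S\setminus\{0\}}F_u,\qquad
\ell=\sigma^2\Phi,\qquad p=\ell^2 .
\end{equation}
Write $n=n_u$. The reason for the choice of $n$ is that
\[
u^2-(1+n^2)(u-n)^2=1+n^2-n^2(u-n-1/n)^2>0 ,
\]
which gives, for complex $t\ne n$,
\begin{equation}\label{eq:factor}
|1-F_u(t)|\le\frac{|t|^2}{(1+n^2)|t-n|^2}\le\frac2{n^2}+\frac2{|t-n|^2}.
\end{equation}
Hence $\Phi$ converges to a meromorphic function that is bounded outside the discs of radius $\frac12$ around the even integers. Its poles are at most double and lie at nonzero even integers, where $\sigma^2$ cancels them. So $\ell$ is entire. It obeys $|\ell(t)|\le Ce^{\pi|t|}$ outside the discs and, by the maximum principle, inside them with a larger $C$. Thus $\ell$ has type at most $\pi$, and $p$ has type at most $2\pi$.

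Clearly $\ell$ is real on $\R$ and $\ell(0)=1$. Moreover, $\ell(u)=0$ for every $u\in S\setminus\{0\}$. Indeed, if $u\ne n_u$ then $F_u(u)=0$, and if $u=n_u$ then $F_u\equiv1$ and the zero of $\sigma^2$ at $u$ survives.

\medskip\noindent\emph{The size of the product.}
By continuity it is enough to consider real $t\notin2\Z$. The Cauchy--Schwarz inequality gives $t^2\le(1+n^2)\bigl(1+(t-n)^2\bigr)$, so the first inequality in \eqref{eq:factor} yields
\[
-\frac1{(t-n_u)^2}\le F_u(t)\le1 .
\]
Fix an even integer nearest to $t$, at distance $s\in(0,1]$. At most one factor is attached to this integer, and that factor lies in $[-s^{-2},1]$. All other even integers are at distance at least $2-s\ge1$. The other factors therefore lie in $[-(2-s)^{-2},1]$, an interval that is closed under multiplication. It follows that
\begin{equation}\label{eq:Phi}
-\frac1{s^2}\le\Phi(t)\le\frac1{s^2(2-s)^2}\le\frac1{s^2}.
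\end{equation}
If $|t|\le1$, we can take the nearest even integer to be $0$. No factor is attached to it, so $|\Phi(t)|\le1$.

\medskip\noindent\emph{The three bounds.}
We have
\begin{equation}\label{eq:sine}
t^2\ell(t)=\frac4{\pi^2}\sin^2\Bigl(\frac{\pi s}2\Bigr)\Phi(t),\qquad
\sin\frac{\pi s}2\le\min\Bigl(\frac{\pi s}2,\ s(2-s)\Bigr).
\end{equation}
The bound by $s(2-s)$ is the inequality $\cos(\pi y/2)=\prod_{k\ge1}\bigl(1-y^2/(2k-1)^2\bigr)\le1-y^2$ at $y=1-s$. Together, \eqref{eq:Phi} and \eqref{eq:sine} give
\[
-1\le t^2\ell(t)\le4/\pi^2<0.41 .
\]
So $t^2\ell(t)+0.3$ has type at most $\pi$ and modulus at most $0.71$ on $\R$. By Bernstein's inequality, $t^2\ell(t)$ is Lipschitz with constant $0.71\pi<\sqrt5$. It also vanishes on $S$ and has modulus at most one, which proves \eqref{eq:tail}.

If $|t|\ge1$, then $|t|\ge2-s$, and \eqref{eq:Phi} and \eqref{eq:sine} give
\[
|\ell(t)|\le\frac4{\pi^2}\,\frac{(2-s)^2}{t^2}\le\frac4{\pi^2}.
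\]
Since $\pi^4>96$, this proves \eqref{eq:side}, and with it \eqref{eq:peak} for $|t|\ge1$.

Finally, if $|t|\le1$, then $|\Phi(t)|\le1$ and
\[
p(t)\le\sigma(t)^4=\prod_{k\ge1}\Bigl(1-\frac{t^2}{4k^2}\Bigr)^4\le e^{-\pi^2t^2/6}.
\]
The right side is a decreasing convex function of $t^2$. It equals $1$ at $t^2=0$ and $e^{-\pi^2/24}<\frac23$ at $t^2=\frac14$. It is therefore at most $1-\frac43\min(t^2,\frac14)$, which completes the proof of \eqref{eq:peak}. \hfill$\square$

\section{Discussion}

The proof explains both exponents in the theorem. The separation $2\llo$ gives each source its own double zero of the Fej\'er kernel, so that the interpolation conditions can be imposed one factor at a time. The factor $\srf^2$ is the second derivative in Taylor's formula. Since the functions $p_\tau$ are nonnegative and do not depend on the amplitudes, complex signs cause no extra work.

We have not tried to optimize $C_0$. The argument does not reach the smaller separation of \cite{convex}. It also relies on the factorization of entire functions of one variable, so it does not address the multidimensional extension sketched in \cite{noisy}.

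\begin{thebibliography}{99}

\bibitem{azais} J.-M. Aza\"is, Y. de Castro and F. Gamboa. Spike detection from inaccurate samplings. \emph{Appl. Comput. Harmon. Anal.}, 38:177--195, 2015.

\bibitem{boas} R. P. Boas. \emph{Entire Functions}. Academic Press, 1954.

\bibitem{noisy} E. J. Cand\`es and C. Fernandez-Granda. Super-resolution from noisy data. \emph{J. Fourier Anal. Appl.}, 19:1229--1254, 2013. arXiv:1211.0290.

\bibitem{noiseless} E. J. Cand\`es and C. Fernandez-Granda. Towards a mathematical theory of super-resolution. \emph{Comm. Pure Appl. Math.}, 67:906--956, 2014. arXiv:1203.5871.

\bibitem{fejer16} L. Fej\'er. \"Uber Interpolation. \emph{Nachr. Ges. Wiss. G\"ottingen}, 66--91, 1916.

\bibitem{fejer32} L. Fej\'er. Bestimmung derjenigen Abszissen eines Intervalles, f\"ur welche die Quadratsumme der Grundfunktionen der Lagrangeschen Interpolation im Intervalle ein m\"oglichst kleines Maximum besitzt. \emph{Ann. Scuola Norm. Sup. Pisa (2)}, 1:263--276, 1932.

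\bibitem{support} C. Fernandez-Granda. Support detection in super-resolution. arXiv:1302.3921, 2013.

\bibitem{convex} C. Fernandez-Granda. Super-resolution of point sources via convex programming. \emph{Inf. Inference}, 5:251--303, 2016. arXiv:1507.07034.

\bibitem{garnett} J. B. Garnett. \emph{Bounded Analytic Functions}. Academic Press, 1981.

\bibitem{li} W. Li. Elementary $L^\infty$ error estimates for super-resolution de-noising. arXiv:1702.03021, 2017.

\bibitem{tang} G. Tang, B. N. Bhaskar and B. Recht. Near minimax line spectral estimation. \emph{IEEE Trans. Inform. Theory}, 61:499--512, 2015.

\bibitem{young} R. M. Young. \emph{An Introduction to Nonharmonic Fourier Series}. Academic Press, 1980.

\end{thebibliography}

\appendix
\section{Degenerate cases of Lemma \ref{lem:poly}}\label{sec:small}

If $T$ is empty, take $w=1$ and $q=P=0$. If $\flo=1$ and $T$ is not empty, the separation condition forces $T$ to be a single point, which we place at $0$. Take
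\[
w(t)=\sin^2\pi t,\qquad q(t)=v_1\cos^2\pi t,\qquad P(t)=g(0)+g'(0)\,\frac{\sin2\pi t}{2\pi}.
\]
Property (a) is immediate. Since $g'$ has mean zero, $|g'(0)|\le\|g''\|_\infty$, and so $|(g-P)''|\le(1+2\pi)\|g''\|_\infty$. Both $g-P$ and its derivative vanish at $0$. For $|t|\le\frac12$ we therefore have $|g(t)-P(t)|\le4t^2\|g''\|_\infty\le w(t)\|g''\|_\infty$, which gives (b).

\end{document}
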